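\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Top tautological groups via extra marked points]{The top tautological groups of $\mathcal{M}_{g,n}$ via Riemann-Roch and extra marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Looijenga, Ionel, and Buryak-Shadrin-Zvonkine that $\dim R^{g-1}(\M_{g,n})\leq n$ and $R^{i}(\M_{g,n})=0$ for $i\geq g$. It works in the Chow ring and involves only smooth curves. We obtain three relations from the Grothendieck-Riemann-Roch theorem and average two of them over a large number of extra marked points. This reduces the problem to a recursion in one variable.
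\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The tautological ring $R^*(\M_{g,n})$ of the moduli space of smooth pointed curves is the subring of the rational Chow ring generated by the $\psi$- and $\kappa$-classes. Mumford~\cite{Mum83} introduced it for $n=0$, and Faber's conjectures~\cite{Fab99} have guided much of the later work. Its highest degrees are described, for $g\geq 2$ and $n\geq 1$, by the two statements
\[
\dim R^{g-1}(\M_{g,n})\leq n,\qquad R^{i}(\M_{g,n})=0\quad\text{for } i\geq g.
\]
For $n=1$ both are due to Looijenga~\cite{Loo95}. For general $n$, the vanishing was proved by Ionel~\cite{Ion02} in cohomology and by Graber and Vakil~\cite{GV05} in the Chow ring. The bound was proved in cohomology by Buryak, Shadrin, and Zvonkine~\cite{BSZ16}, who also showed that it is attained. Here we prove both statements in the Chow ring, and hence in cohomology (theorems~\ref{thm:socle} and~\ref{thm:vanishing}).

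We know of two earlier proofs of the bound for general $n$. The one in~\cite{BSZ16} uses intersection formulae for double ramification cycles and takes the theorems of Looijenga and Ionel as input. Kramer, Labib, Lewanski, and Shadrin~\cite{KLLS18} prove both statements from the Pandharipande-Pixton-Zvonkine relations, which rest on Witten's $r$-spin class and Givental-Teleman theory. They continue these relations to $r=\frac12$, add up the contributions of nine types of dual graphs, and check that a certain matrix is non-degenerate. For the vanishing alone, Clader, Grushevsky, Janda, and Zakharov~\cite{CGJZ18} found an elementary deduction from the relation $\theta^{g+1}=0$ for the theta divisor. Their work is the closest to ours in method.

Our proof uses no compactification, and no earlier result on tautological rings. Its only inputs are the Grothendieck-Riemann-Roch theorem and the basic properties of Chow groups. From $\theta^{g+1}=0$ we derive one relation on $\M_g$ with positive coefficients, and two relations depending on weights $a_i$ of the marked points, subject to $\sum a_i=0$. We then extend an arbitrary linear form on a Chow group of $\M_{g,n}$ to all $\M_{g,N}$ with $N\geq n$, symmetrically in the extra points. This disposes of the $\kappa$-classes. It also removes the condition $\sum a_i=0$: we spread the balancing weight evenly over $r$ extra points and let $r\to\infty$. The relations then split according to their parity in the $a_i$ and can be solved by hand. In degree $g-1$ they leave $n+1$ parameters, and the positive relation eliminates one of them.

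Several ingredients are borrowed. The relation $\theta^{g+1}=0$ is well known, see~\cite{Mor89,DM91,CGJZ18}. We reprove it by a rank argument of the kind used in~\cite{Mum83,Fab99,CJ18}. Pushing it forward is the method of Morita~\cite{Mor89} and Randal-Williams~\cite{RW12}, and Yin~\cite{Yin16} obtains closely related relations on the universal Jacobian. The exchange of $\kappa$-classes for $\psi$-classes at additional points is standard~\cite{AC96}. Auxiliary points that are multiplied by their $\psi$-classes and then forgotten appear in~\cite{CGJZ18,CJWZ,KLLS18}. The averaging imitates the usual treatment of exchangeable random variables, and formula~\eqref{eq:urn} below has the form of the P\'olya urn rule of~\cite{BM73}. To our knowledge, its application to tautological relations and the resulting deduction of the two theorems are new. We do not treat the estimates in degrees below $g-1$ or the boundary formulae that are also given in~\cite{KLLS18}.

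\subsection{Organization of the paper}
Section~\ref{sec:theta} contains the three relations. In section~\ref{sec:extra} we introduce the extra points and take the limit. The bound in degree $g-1$ is proved in section~\ref{sec:socle}, and the vanishing in section~\ref{sec:vanishing}.

\subsection{Conventions}
We work over $\mathbb{C}$ and assume $g\geq 2$ unless stated otherwise. Chow rings $A^*$ have rational coefficients, $[\gamma]_m$ is the degree $m$ part of $\gamma$, and pull-backs are omitted from the notation. For a family $\pi\colon C\to B$ of smooth curves we put $K=c_1(\omega_\pi)$ and $\kappa_k=\pi_*K^{k+1}$, so $\kappa_0=2g-2$. We use the same letter for a section $p$ and its divisor class, so $p^2=-Kp$. On $\M_{g,n}$ we have the sections $p_1,\dots,p_n$ and the classes $\psi_i=p_i^*K$. The $\kappa$-classes used in~\cite{BSZ16,KLLS18} are $\kappa_k+\sum_i\psi_i^k$ in our notation, so both conventions give the same ring $R^*(\M_{g,n})$.

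\section{Theta relations}\label{sec:theta}

In this section $\pi\colon C\to B$ is a family of smooth genus $g$ curves with a section $p$. The base is a moduli space of smooth curves or a fibre power of its universal curve.

\subsection{Definition}
For a $\Q$-linear combination $D$ of sections of $\pi$, define the following classes on $B$:
\[
\theta=-\tfrac12\pi_*D^2,\qquad U=\pi_*(D^3+3KD),\qquad V=-9\,\pi_*(D^4+4KD^2).
\]
We write $\deg D$ for the degree of $D$ on a fibre.

\begin{lemma}\label{lem:theta}
If $\deg D=0$, then $\theta^{g+1}=0$.
\end{lemma}

\begin{proof}
After rescaling, $D$ has integer coefficients. For $t\in\Z$ the line bundle $\mathcal{O}(tD-p)$ has degree $-1$ on the fibres. So its direct image is zero, and $W=R^1\pi_*\mathcal{O}(tD-p)$ is a vector bundle of rank $g$. The Grothendieck-Riemann-Roch theorem gives
\[
\ch(W)=-\pi_*\Big(e^{tD-p}\,\frac{K}{e^K-1}\Big).
\]
Thus $\ch_1(W)$ is a quadratic polynomial in $t$ with $t^2$-coefficient $\theta$, and for $k\geq 2$ the class $\ch_k(W)$ is a polynomial of degree at most $k+1<2k$. Hence $c_{g+1}(W)$ is a polynomial in $t$ whose coefficient of $t^{2g+2}$ is $\theta^{g+1}/(g+1)!$. This polynomial vanishes for all $t\in\Z$.
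\end{proof}

\subsection{Push-forwards of the relation}
First let $B$ be the fibre square of the universal curve over $\M_g$, with diagonal $\Delta$, and let $D$ be the difference of the two tautological sections. Then $2\theta=K_1+K_2+2\Delta$ and $\theta\Delta=0$, so
\[
(2\theta)^{g+1}=(K_1+K_2)^{g+1}+2\Delta\,(K_1+K_2)^g .
\]
Pushing forward to $\M_g$, we get
\begin{equation}\label{eq:positive}
\sum_{k=1}^{g}\binom{g+1}{k}\kappa_{k-1}\kappa_{g-k}+2^{g+1}\kappa_{g-1}=0.
\end{equation}
The other two relations hold over any base $B$ as above.

\begin{proposition}\label{prop:relations}
If $\deg D=0$, then
\[
\big[e^{\theta}U\big]_{g}=0\qquad\text{and}\qquad
\big[e^{\theta}(U^2+V-15\kappa_1)\big]_{g-1}=0.
\]
\end{proposition}

\begin{proof}
Let $b\in\Q$ and $F=D-bp$. In this proof $\theta,U,V$ denote the classes attached to $F$. They are polynomials in $b$ and specialize at $b=0$ to the classes attached to $D$. On the family $C\times_BC\to C$, with diagonal section $\Delta$, the divisor $F+b\Delta$ has degree $0$. Since $\Delta^2=-K\Delta$, we have
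\begin{align*}
\theta(F+b\Delta)&=\theta+h, & h&=-bF+\tfrac12b^2K,\\
U(F+b\Delta)&=U+s, & s&=3b(F^2+K)-3b^2KF+b^3K^2.
\end{align*}
We expand
\[
e^h=1-bF+\tfrac12b^2(F^2+K)-\tfrac16b^3(F^3+3KF)+O(b^4).
\]
Using $\pi_*F=-b$ and $\pi_*(F^2+K)=2(g-1-\theta)$, we find
\begin{align*}
\pi_*e^h&=b^2(g-\theta)-\tfrac16b^3U+O(b^4),\\
\pi_*(se^h)&=6b(g-1-\theta)-3b^2\pi_*(F^3+2KF)+\tfrac16b^3(15\kappa_1-V)+O(b^4).
\end{align*}
Note also that
\begin{equation}\label{eq:euler}
\big[(m-\theta)e^\theta\big]_m=0\qquad\text{for all } m\in\Z.
\end{equation}

Lemma~\ref{lem:theta} for $F+b\Delta$ says that $[e^{\theta+h}]_{g+1}=0$. We push this forward to $B$ and use~\eqref{eq:euler}:
\[
0=\big[e^\theta\pi_*e^h\big]_g=-\tfrac16b^3\big[e^\theta U\big]_g+O(b^4).
\]
This is an identity of polynomials in $b$, and its coefficient of $b^3$ is the first relation.

Now apply the first relation to $F+b\Delta$ and push it forward to $B$. This gives $\big[e^\theta\big(U\pi_*e^h+\pi_*(se^h)\big)\big]_{g-1}=0$, where
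\begin{multline*}
U\pi_*e^h+\pi_*(se^h)=6b(g-1-\theta)+3b^2(g-2-\theta)\,\pi_*(KF)\\
+b^2(g-3-\theta)\,\pi_*F^3-\tfrac16b^3(U^2+V-15\kappa_1)+O(b^4).
\end{multline*}
The classes $\pi_*(KF)$ and $\pi_*F^3$ have degrees $1$ and $2$, so by~\eqref{eq:euler} the first three terms contribute nothing. The coefficient of $b^3$ is therefore the second relation.
\end{proof}

\section{Extra marked points}\label{sec:extra}

In this section we fix $n\geq 0$, a degree $m$, and a linear form $\ell\colon A^m(\M_{g,n})\to\Q$. We set $\ell=0$ in all other degrees. The marked points with labels greater than $n$ are called \emph{extra}.

\subsection{Reduction to monomials in \texorpdfstring{$\psi$}{psi}-classes}
The following lemma holds in any genus, provided that $2g-2+n>0$.

\begin{lemma}\label{lem:extension}
The form $\ell$ extends to the groups $A^m(\M_{g,N})$, $N\geq n$, compatibly with pull-backs, so that it is invariant under permutations of the extra points and
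\begin{equation}\label{eq:urn}
\ell(f\kappa_k)=(2g-2+N)\,\ell(f\psi_{N+1}^k)-\sum_{i=1}^N\ell(f\psi_i^k)
\end{equation}
for all $f\in A^*(\M_{g,N})$ and $k\geq 0$. If this extension vanishes on all monomials in $\psi_1,\psi_2,\dots$, then $\ell$ vanishes on $R^m(\M_{g,n})$.
\end{lemma}

\begin{proof}
The space $\M_{g,N+1}$ is the complement of the sections $p_1,\dots,p_N$ in the universal curve $\pi\colon C\to\M_{g,N}$. By excision, a class $\gamma$ on $\M_{g,N+1}$ extends to a class $\bar\gamma$ on $C$, uniquely up to push-forwards from the sections. The class $\omega=K+p_1+\dots+p_N$ restricts to zero on each section. Hence
\[
\tau(\gamma)=\frac{\pi_*(\omega\bar\gamma)}{2g-2+N}
\]
is a well-defined map $A^m(\M_{g,N+1})\to A^m(\M_{g,N})$. By the projection formula,
\[
(2g-2+N)\,\tau(f\psi_{N+1}^k)=f\cdot(\kappa_k+\psi_1^k+\dots+\psi_N^k),
\]
and in particular $\tau(f)=f$. So the recursive definition $\ell(\gamma)=\ell(\tau(\gamma))$ is compatible with pull-backs and satisfies~\eqref{eq:urn}.

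The map $\tau$ commutes with permutations of the points that it does not forget. For the invariance it is thus enough to see that $\tau\circ\tau\colon A^m(\M_{g,N+2})\to A^m(\M_{g,N})$ is symmetric in the two forgotten points. Up to a constant, this map extends a class to $C\times_{\M_{g,N}}C$, multiplies it by $\omega_1(\omega_2+\Delta)$, and pushes it forward. Here $\omega_1,\omega_2$ are the two pull-backs of $\omega$. The multiplier is symmetric because $\omega_1\Delta=\omega_2\Delta$.

The last claim follows from~\eqref{eq:urn} by induction on the number of $\kappa$-factors in a monomial, for all $N$ at once.
\end{proof}

\subsection{Simplified relations}
We introduce a symbol $y$, each factor of which stands for $3\psi$ at a new extra point. That is, for $f\in A^*(\M_{g,N})$ with $N\geq n$ we put
\[
\ell(fy^k)=3^k\,\ell(f\psi_{N+1}\cdots\psi_{N+k}).
\]
By the symmetry, this does not change when $N$ is increased. For $d\in\Z_{\geq0}^N$ write $x^d=\prod_ix_i^{d_i}$ and $|d|=\sum_id_i$. Define a linear form on $\Q[y,x_1,x_2,\dots]$ by
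\[
\br{x^dy^k}=\ell\Big(\prod_{i=1}^N(2d_i+1)!!\,\psi_i^{d_i}\cdot y^k\Big).
\]
A factor $y$ in the brackets can be replaced by any $x_j$ with $j>n$ that is not already present.

\begin{proposition}\label{prop:simplified}
Let $N\geq n$, $d\in\Z_{\geq 0}^N$, and $1\leq i,j\leq N$. If $m=g$, then
\begin{equation}\label{eq:first}
\br{(x_i-y)\,x^d}=0\qquad\text{for } |d|=g-1.
\end{equation}
If $m=g-1$, then
\begin{equation}\label{eq:odd}
\br{(x_i-y)(x_j-y)\,x^d}=0\qquad\text{for } |d|=g-3 \text{ and } i\neq j,
\end{equation}
and for $|d|=g-2$ we have
\begin{equation}\label{eq:even}
\sum_{i=1}^N(2d_i+1)\Big\langle 2d_i(x_i-y)^2\frac{x^d}{x_i}+5(x_i-y)\,x^d\Big\rangle=10\,\br{x^dy}.
\end{equation}
\end{proposition}

\begin{proof}
The marked points are disjoint, so for $D=\sum a_ip_i$ we have
\[
\theta=\tfrac12\sum a_i^2\psi_i,\qquad U=\sum u_i,\qquad V=\sum v_i,
\]
where $u_i=3a_i\psi_i+a_i^3\psi_i^2$ and $v_i=36a_i^2\psi_i^2+9a_i^4\psi_i^3$. Choose \emph{arbitrary} $a_1,\dots,a_N\in\Q$, and complete them to the weights of a degree $0$ divisor over $\M_{g,N+r}$ by setting
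\[
a_{N+1}=\dots=a_{N+r}=-\frac{a_1+\dots+a_N}{r}.
\]
We apply $\ell$ to the relations of proposition~\ref{prop:relations} and let $r\to\infty$.

To take the limit, measure a formal polynomial in $\kappa_1,\psi_1,\psi_2,\dots$ by the sum of the absolute values of its coefficients. This norm is submultiplicative. The form $\ell$ is bounded for it, since by symmetry $\ell$ takes only finitely many values on monomials. The average $\bar y=\frac3r(\psi_{N+1}+\dots+\psi_{N+r})$ has norm $3$, and up to terms of norm $O(1/r)$ the classes $\theta$, $U$, $V$ are
\[
\tfrac12\sum_{i=1}^Na_i^2\psi_i,\qquad\sum_{i=1}^N(u_i-a_i\bar y),\qquad\sum_{i=1}^Nv_i.
\]
The terms of $\bar y^k$ with a repeated index have total norm $O(1/r)$. Hence $\ell(f\bar y^k)\to\ell(fy^k)$ for every polynomial $f$ in $\kappa_1,\psi_1,\dots,\psi_N$.

From now on all indices run from $1$ to $N$. Put $z_i=u_i-a_iy$ and $E_i=e^{a_i^2\psi_i/2}$. For $m=g$ the limit is
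\begin{equation}\label{eq:limit1}
\ell\Big(E_1\cdots E_N\sum_iz_i\Big)=0.
\end{equation}
For $m=g-1$, after eliminating $\kappa_1$ by~\eqref{eq:urn}, the limit is
\begin{equation}\label{eq:limit2}
\ell\Big(E_1\cdots E_N\Big[\sum_{i\neq j}z_iz_j+\sum_i(z_i^2+v_i+15\psi_i)-5(2g-2+N)y\Big]\Big)=0.
\end{equation}
Both are polynomial identities in the independent variables $a_1,\dots,a_N$.

It remains to expand them, which can be done one variable at a time. We drop the index $i$ and write $x^k$ for $(2k+1)!!\,\psi^k$. Since
\[
u^2+v+15\psi=15\psi+45a^2\psi^2+15a^4\psi^3+a^6\psi^4,
\]
we have
\begin{gather*}
E=\sum_{k\geq0}\frac{a^{2k}x^k}{(2k+1)!},\qquad
uE=\psi^{-1}\partial_a^3E=\sum_{k\geq0}\frac{a^{2k+1}x^{k+1}}{(2k+1)!},\\
(u^2+v+15\psi)E=\psi^{-2}\partial_a^6E=\sum_{k\geq0}\frac{a^{2k}}{(2k)!}\,(2k+5)\,x^{k+1}.
\end{gather*}
Substituting $z=u-ay$, we obtain
\begin{align*}
zE&=\sum_{k\geq0}\frac{a^{2k+1}}{(2k+1)!}\,(x-y)\,x^k,\\
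(z^2+v+15\psi)E&=\sum_{k\geq0}\frac{a^{2k}}{(2k+1)!}\,(2k+1)\big(2k(x-y)^2x^{k-1}+5x^{k+1}\big).
\end{align*}
The first of these two series is odd in $a$, while the second one and $E$ are even. Write $a^{2d}=a_1^{2d_1}\cdots a_N^{2d_N}$. The coefficient of $a_ia^{2d}$ in~\eqref{eq:limit1} gives~\eqref{eq:first}, and the coefficient of $a_ia_ja^{2d}$ in~\eqref{eq:limit2} gives~\eqref{eq:odd}. The coefficient of $a^{2d}$ in~\eqref{eq:limit2} gives~\eqref{eq:even}, because $2g-2+N=2+\sum_i(2d_i+1)$ when $|d|=g-2$.
\end{proof}

\section{The dimension of \texorpdfstring{$R^{g-1}(\M_{g,n})$}{the top tautological group}}\label{sec:socle}

In this section $\ell$ is a linear form on $A^{g-1}(\M_{g,n})$, $n\geq 0$, extended as in lemma~\ref{lem:extension}.

\subsection{Reduction to one variable}
For a sequence $\phi(0),\phi(1),\dots$ put
\begin{multline*}
(L\phi)(k)=(2k+1)(2k+5)\big(\phi(k+1)-\phi(k)\big)\\
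-2k(2k+1)\big(\phi(k)-\phi(k-1)\big)-10\,\phi(k),
\end{multline*}
where the middle term is absent for $k=0$. Then $\phi$ is determined recursively by $\phi(0)$ and $L\phi$. The sequence $\phi(k)=k$ satisfies $L\phi=5$. Let $\rho$ be the sequence with $\rho(0)=0$ and $(L\rho)(k)=k$. By induction on $k$ we have $\rho(k+1)\geq\rho(k)\geq0$.

\begin{lemma}\label{lem:solution}
There are $c,w,\delta_1,\dots,\delta_n\in\Q$, with $w=0$ if $g=2$, such that for all $d$ with $|d|=g-1$
\begin{equation}\label{eq:solution}
\br{x^d}=c+\sum_{i=1}^nd_i\delta_i+w\sum_{i\geq 1}\rho(d_i),
\qquad\text{and}\qquad 10c=5\sum_{i=1}^n\delta_i+(g-2)w.
\end{equation}
\end{lemma}

\begin{proof}
We dehomogenize by setting $y=1$, so that $\br{\,\cdot\,}$ becomes a linear form on the polynomials in the $x_i$ of degree at most $g-1$. Put
\[
c=\br{1},\qquad\phi_i(k)=\br{x_i^k-1}\quad(0\leq k\leq g-1),\qquad\delta_i=\phi_i(1).
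\]
For $i>n$ the sequence $\phi_i$ does not depend on $i$, and $\delta_i=0$. Put $w=(L\phi_{n+1})(1)$ if $g\geq3$, and $w=0$ if $g=2$.

Factors $y$ can be replaced by new variables, so~\eqref{eq:odd} shows that $\br{\,\cdot\,}$ vanishes on all multiples of $(x_i-1)(x_j-1)$, $i\neq j$, of degree at most $g-1$. Expanding $x^d=\prod_i\big(1+(x_i^{d_i}-1)\big)$, we get
\begin{equation}\label{eq:additive}
\br{x^d}=c+\sum_i\phi_i(d_i)\qquad\text{for } |d|\leq g-1.
\end{equation}
With this, equation~\eqref{eq:even} reads $\sum_{i=1}^N(L\phi_i)(d_i)=10c$ for $|d|=g-2$.

Fix any $i\geq1$ and $0\leq k\leq g-2$. Let $d$ have the entry $k$ at $i$, the entry $1$ at $g-2-k$ extra points other than $i$, and the entry $0$ elsewhere. As $(L\phi_j)(0)=5\delta_j$ for all $j$, we obtain
\[
(L\phi_i)(k)-5\delta_i+5\sum_{j=1}^n\delta_j+(g-2-k)w=10c.
\]
For $k=0$ this is the second equation in~\eqref{eq:solution}. Subtracting that equation leaves $(L\phi_i)(k)=5\delta_i+kw$. Hence $\phi_i(k)=k\delta_i+w\rho(k)$ for $k\leq g-1$, and~\eqref{eq:additive} gives the first equation.
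\end{proof}

\subsection{The case \texorpdfstring{$n=0$}{n=0}}
We have to show that $w=0$. We do this first without marked points, where it follows by comparing signs.

\begin{lemma}[\cite{Looijenga1995}]\label{lem:unpointed}
We have $\kappa_{g-1}=0$ on $\M_g$, and hence on every $\M_{g,n}$.
\end{lemma}

\begin{proof}
Let $n=0$. Equation~\eqref{eq:urn} gives
\[
\ell(\kappa_{g-1})=(2g-2)\,\ell(\psi_1^{g-1}),\qquad
\ell(\kappa_j\kappa_k+\kappa_{j+k})=(2g-2)(2g-1)\,\ell(\psi_1^j\psi_2^k).
\]
Since $\sum_{k=1}^g\binom{g+1}{k}=2^{g+1}-2$, relation~\eqref{eq:positive} becomes
\begin{equation}\label{eq:signs}
(2g-1)\sum_{k=1}^g\binom{g+1}{k}\ell(\psi_1^{k-1}\psi_2^{g-k})+2\,\ell(\psi_1^{g-1})=0.
\end{equation}
On the other hand, $\br{x^d}=w\big(\frac{g-2}{10}+\sum_i\rho(d_i)\big)$ by lemma~\ref{lem:solution}. If $w\neq0$, then $g\geq3$, and every term of~\eqref{eq:signs} is non-zero and has the sign of $w$. This is impossible. So $w=0$, and therefore $\ell(\kappa_{g-1})=0$. This holds for every $\ell$, which proves the lemma.
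\end{proof}

\subsection{Reduction to \texorpdfstring{$n$}{n} generators}

\begin{theorem}[\cite{Loo95,BSZ16}]\label{thm:socle}
Let $g\geq2$ and $n\geq1$. The classes $\psi_1^{g-1},\dots,\psi_n^{g-1}$ span $R^{g-1}(\M_{g,n})$. In particular,
\[
\dim_\Q R^{g-1}(\M_{g,n})\leq n.
\]
\end{theorem}

\begin{proof}
By lemma~\ref{lem:unpointed} and equations~\eqref{eq:urn} and~\eqref{eq:solution},
\begin{align*}
0=(2g-1)!!\,\ell(\kappa_{g-1})&=(2g-2+n)\br{x_{n+1}^{g-1}}-\sum_{i=1}^n\br{x_i^{g-1}}\\
&=(g-1)\Big(2c+2w\rho(g-1)-\sum_{i=1}^n\delta_i\Big)\\
&=(g-1)\Big(\frac{g-2}{5}+2\rho(g-1)\Big)w.
\end{align*}
The coefficient of $w$ is positive for $g\geq3$, so $w=0$ for all $g\geq 2$. Now~\eqref{eq:solution} gives
\begin{equation}\label{eq:linear}
\br{x^d}=\sum_{i\geq1}\frac{d_i}{g-1}\,\br{x_i^{g-1}}\qquad\text{for } |d|=g-1.
\end{equation}
The first line of the computation also shows that
\[
(2g-2+n)\br{x_j^{g-1}}=\sum_{i=1}^n\br{x_i^{g-1}}\qquad\text{for } j>n.
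\]
Thus a form $\ell$ that vanishes on $\psi_1^{g-1},\dots,\psi_n^{g-1}$ vanishes on all monomials in $\psi_1,\psi_2,\dots$. By lemma~\ref{lem:extension} it then vanishes on $R^{g-1}(\M_{g,n})$. Hence these $n$ classes span.
\end{proof}

\begin{remark}
As~\eqref{eq:linear} holds for every $\ell$, we have also proved the identity
\[
\prod_{i=1}^n(2d_i+1)!!\,\psi_i^{d_i}=\frac{(2g-1)!!}{g-1}\sum_{i=1}^nd_i\,\psi_i^{g-1},\qquad |d|=g-1,
\]
in $A^{g-1}(\M_{g,n})$. This is the $\kappa$-free case of the top intersection formula of~\cite{BSZ16}, which is derived there from Faber's intersection numbers.
\end{remark}

\section{Vanishing of \texorpdfstring{$R^{\geq g}(\M_{g,n})$}{the higher tautological groups}}\label{sec:vanishing}

In this section we allow any genus.

\begin{theorem}[\cite{Loo95,Ion02,GV05}]\label{thm:vanishing}
If $2g-2+n>0$, then $R^m(\M_{g,n})=0$ for all $m\geq\max(g,1)$.
\end{theorem}

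\begin{proof}
It is enough to show that, for every $n\geq 1$, all monomials in $\psi$-classes of degree $\max(g,1)$ vanish on $\M_{g,n}$. Indeed, the monomials of higher degree then vanish too, and lemma~\ref{lem:extension} shows that every linear form vanishes on $R^m(\M_{g,n})$.

For $g\leq1$ each $\psi_i$ is pulled back from $\M_{0,3}$ or $\M_{1,1}$. It is zero there, since $\M_{0,3}$ is a point, and on $\M_{1,1}$ the discriminant trivializes the twelfth power of the cotangent line.

Let $g\geq2$, and let $\ell$ be a linear form on $A^g(\M_{g,n})$. By~\eqref{eq:first} we have $\br{x_ix^d}=\br{x_jx^d}$ for all $i,j$ and $|d|=g-1$. So $\br{\,\cdot\,}$ takes the same value $c$ on all monomials of degree $g$ in the $x_i$. Lemma~\ref{lem:unpointed} and equation~\eqref{eq:urn} give
\begin{align*}
0=\ell(\psi_1\kappa_{g-1})&=(2g-2+n)\,\ell(\psi_1\psi_{n+1}^{g-1})-\sum_{i=2}^n\ell(\psi_1\psi_i^{g-1})-\ell(\psi_1^g)\\
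&=\frac{(2g-1)\,c}{3\,(2g-1)!!}-\frac{c}{(2g+1)!!}=\frac{4(g^2-1)}{3\,(2g+1)!!}\,c.
\end{align*}
Hence $c=0$ for every $\ell$, so all monomials in $\psi$-classes of degree $g$ vanish.
\end{proof}

\end{document}
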